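\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\home}{\operatorname{home}}

\title{Approximation for Location Routing with Arbitrary Hard Facility Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Capacitated Location Routing, facilities are opened and clients are supplied from them by vehicle tours, subject to capacities on both vehicles and facilities. Known approximation algorithms either overload facilities or assume that every facility can fill a vehicle. Without overload and without this assumption, they only give a factor linear in the ratio $\Gamma$ between the vehicle capacity and the smallest facility capacity, which can be exponential in the input size. We present two algorithms that respect arbitrary capacities exactly. The first has approximation factor $O(\log(k+1))$, where $k$ is the number of facilities opened by an optimal solution. The second has a factor polylogarithmic in $\Gamma$, regardless of the number of clients and facilities. Both apply to split-delivery routing with a limited heterogeneous fleet, in which each vehicle has its own depot, capacity, and fixed cost. Whether one constant factor is possible for all capacities remains open.
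\end{abstract}

\section{Introduction}\label{sec:intro}

Designing a distribution network means deciding where to open facilities and how vehicles will serve clients from them. Taking these decisions one after the other can be costly \citep{SR89}, and \emph{Location Routing} takes them together. In its standard form, both vehicles and facilities have limited capacity.

For approximation algorithms, the facility capacities are the difficult part. \citet{RS06} asked how to handle them. \citet{CDM23} gave an algorithm that overloads each facility by a small fraction of a vehicle load, and asked for a constant factor without overload. \citet{ZX26a} recently achieved this for instances in which every facility can fill at least one vehicle. Under that assumption all vehicles are alike. Without it, a small facility sends out what is in effect a smaller vehicle, and the cost of moving a unit of goods depends on where the unit comes from. This paper treats the problem with no assumption on the capacities.

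\subsubsection*{Structure of this paper}
We first define the problem, review earlier work, and describe our results. \Cref{sec:bounds} introduces a lower bound with facility-dependent transport rates. The two algorithms are presented in \cref{sec:log,sec:ratio}; the first can be read without \cref{sec:bounds}. \Cref{sec:variant} gives a variant that does not split deliveries, and \cref{sec:conclusions} concludes.

\subsection{Formal Problem Definition}

An instance of \emph{Capacitated Location Routing} (CLR) consists of facilities $F$, clients $C$, and a metric $c$ on the disjoint union $V:=F\cup C$. Distinct points may have distance $0$. Facility $w$ has opening cost $f(w)\ge0$ and capacity $u(w)$, and client $v$ has demand $d(v)$. There are arbitrarily many vehicles of capacity $\bar u$. Demands and capacities are positive integers, and $D:=d(C)\le u(F)$.

A \emph{tour} $T$ is a closed walk from a facility $w_T$ through some clients, together with the amounts $x_T(v)\ge0$ that it delivers to them. Its \emph{load} is $\sum_v x_T(v)$ and its length is $c(T)$. A solution is a set $F'\subseteq F$ and a collection $\mathcal T$ of tours such that
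\begin{enumerate}
\item $w_T\in F'$ for all $T\in\mathcal T$,
\item $\sum_{T\in\mathcal T}x_T(v)=d(v)$ for all $v\in C$,
\item every tour has load at most $\bar u$,
\item the tours from $w$ have total load at most $u(w)$, for all $w\in F$.
\end{enumerate}
Its cost is $f(F')+\sum_{T\in\mathcal T}c(T)$, and $\OPT$ denotes the minimum cost. The \emph{capacity ratio} is $\Gamma:=\max\{1,\bar u/\min_w u(w)\}$.

We assume that $\bar u$ and all $u(w)$ are at most $D$. We also assume $\OPT>0$, since a solution of cost $0$ can be found by a maximum flow computation. Every solution lists at least $\lceil D/\bar u\rceil$ tours, so \emph{polynomial time} means polynomial in this number and in the input size. If each client fits into a vehicle, this number is at most $|C|$. All numbers are encoded in binary.

\subsubsection*{Heterogeneous fleets}
If $\bar u=D$, one tour per facility suffices. A facility is then a single vehicle with its own depot, capacity, and fixed cost. Hence CLR contains split-delivery vehicle routing with a limited heterogeneous fleet and a common travel cost.

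\subsection{Previous Results on Hard Capacities in Location Routing and Related Problems}

\subsubsection*{Facility Location}
For $\bar u=1$, CLR is Capacitated Facility Location. Constant factors for it are known by local search \citep{PTW01,BGG12} and by LP rounding \citep{ASS17}.

\subsubsection*{Network Design}
The \emph{Quota Tree} problem asks for a cheapest tree that contains a given root and collects a given amount of vertex prizes. It generalizes $k$-MST \citep{G05} and has a $(2+\varepsilon)$-approximation \citep{FSS25}. Tree embeddings and dynamic programming gave logarithmic factors for Generalized Point-to-Point Connection \citep{HKKN16,FSS25} and for the Airport and Railway problem \citep{ST25}. Both now have constant factors \citep{ZX26a,ZX26b}.

\subsubsection*{Location Routing}
For uncapacitated facilities, \citet{HKM13} obtained a constant factor by building on \citet{RS06}. \citet{CC09} treated a cable variant with soft capacities. The algorithm of \citet{CDM23} has cost $O(1/\varepsilon)\OPT$ and facility loads at most $u(w)+\varepsilon\bar u$.

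The closest work is that of \citet{ZX26a} on the following \emph{cable problem}. Facilities with hard capacities are opened, and any number of cables of one common capacity are installed on each edge of a metric, each costing the length of the edge. The demand is routed through the cables as a splittable flow. They give a constant-factor approximation for this problem and derive one for CLR with $\Gamma=1$. Reducing $\bar u$ to the smallest facility capacity turns this into a factor $O(\Gamma)$ for general CLR. They also observe that for unrestricted capacities the optimum of CLR can exceed that of the cable problem by an arbitrary factor, because a cable can merge the supplies of many small facilities and a vehicle cannot.

\subsection{Our Contribution}

Our main result is a randomized $O(\log(k+1))$-approximation for CLR, where $k$ is the number of facilities opened by an optimal solution (\cref{thm:log}). To our knowledge, it is the first guarantee for the general problem that violates no capacity and does not depend on the numerical values in the input. We cluster the metric around $O(k)$ centers, using the random partitions of \citet{CKR05} and \citet{FRT04} in the terminal form of \citet{GNR10}. The difficulty is that vehicles of many sizes cross the boundary of a cluster in both directions. We show that, up to a constant factor, only the net export of the cluster and its largest open facility matter.

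Our second result is an approximation factor of $(\log_2 4\Gamma)^{O(1)}$ (\cref{thm:ratio}), an exponential improvement over $O(\Gamma)$. We take the reduction to connected instances from \citet{ZX26a} and use their cable algorithm for a starting solution. The new part is a procedure that improves this solution by buying supplies together with the means of transferring them to larger vehicles. It draws on hierarchical aggregation \citep{GMM09}, greedy assignment with enlarged capacities \citep{KP00}, and the relative greedy method \citep{Z96}.

We do not obtain a constant factor for all instances, so the question of \citet{CDM23} is not settled in full.

\section{A Lower Bound with Facility-Dependent Rates}\label{sec:bounds}

Let $q_1:=\bar u/\Gamma$ and $q_j:=8^{j-1}q_1$, and let $L\le1+\log_8\Gamma$ be the largest index with $q_L\le\bar u$. Facility $w$ has \emph{class} $j$ if $q_j\le\min\{u(w),\bar u\}<8q_j$. We then write $q(w):=q_j$.

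\subsection{Plan Lower Bound}

A \emph{plan} consists of open facilities $F'$, an assignment $x(v,w)\ge0$ of all demand to $F'$ that respects the facility capacities, and an edge set $H$ that connects $v$ to $w$ whenever $x(v,w)>0$. Its cost is
\[
f(F')+c(H)+\|x\|,\qquad\text{where }\|x\|:=\sum_{v,w}x(v,w)\,\frac{c(v,w)}{q(w)}.
\]

\begin{lemma}\label{lem:plan}
There is a plan with integral $x$ and cost at most $5\OPT$.
\end{lemma}
\begin{proof}
Take the facilities, deliveries, and edges of an optimal solution. A tour $T$ delivers less than $8q(w_T)$ units, all within distance $c(T)/2$ of $w_T$. So it contributes at most $4c(T)$ to $\|x\|$. For fixed $F'$ and $H$, minimizing $\|x\|$ is a transportation problem, which has an integral optimum.
\end{proof}

\subsection{From Plans to Tours}

Suppose goods lie at points of a closed walk $W$. To \emph{cut them along $W$} into pieces of mass $b$, list them in the order of $W$ and divide the list into consecutive parts of mass $b$, the last one possibly smaller. Each piece lies on a \emph{segment} of $W$, and these segments have total length at most $c(W)$. We fix one point of each piece as its \emph{reference point}.

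\begin{lemma}\label{lem:match}
Let goods be shipped between points of $W$, and let $b\Lambda$ be the sum of amounts times distances. Divide the goods at the origins into pieces of mass $b$ and at most one smaller piece, on segments of total length at most $c(W)$. Do the same at the destinations. Then one can compute a perfect matching between origin and destination pieces of equal mass in which the distances between reference points sum to $\Lambda+O(c(W))$.
\end{lemma}
\begin{proof}
Pad the two smaller pieces to mass $b$ and ship the padding from one to the other. Dividing all amounts by $b$ gives a fractional perfect matching of cost at most $\Lambda+3c(W)$. A cheapest perfect matching costs no more. Exchanging two partners so that the smaller pieces are matched to each other adds at most $c(W)$.
\end{proof}

\begin{lemma}\label{lem:tours}
A plan can be turned into a solution of cost $f(F')+O(L\,c(H)+\|x\|)$, in time polynomial in the input size and $D/q_1$.
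\end{lemma}
\begin{proof}
Fix a component of $H$ and a closed walk $W$ that traverses it, of at most twice its cost. Fix a class $j$ and let $q:=q_j$. Let $x'$ be the part of $x$ that belongs to the class-$j$ facilities of this component. It suffices to serve the demand of $x'$ from these facilities at cost $O(c(W)+\|x'\|)$.

While two of these facilities have load strictly between $0$ and $q$, take the first two along $W$. Shift load from the second to the first until the second is empty or the first has load $q$. Less than $q$ units cross each edge of $W$ in total, so $\|x'\|$ grows by at most $c(W)$. If one such facility remains, it serves its clients by one tour along $W$.

Every other facility in use now has load at least $q$. Divide its load into \emph{pure} pieces of mass $q$ and a remainder smaller than $q$. Cut the remainders along $W$ into \emph{mixed} pieces of mass $q$, each with its last facility as reference point. Cut the demand along $W$ as well, and apply \cref{lem:match}. Each supply piece receives a \emph{job}: its demand piece, together with a closed route that starts at the reference point of the supply piece and covers the segment of the demand piece. These routes have total length $O(c(W)+\|x'\|)$. The job of a pure piece is a valid tour.

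Consider a mixed piece with facilities $w_1,\dots,w_m$ in order, and let $E_t\le q$ be the amount contributed by $w_1,\dots,w_t$, with $E_0:=0$. Let $J_{m+1}$ be its job. For $2\le t\le m$, let $J_t$ be the job of one pure piece of $w_t$. For $t=1,\dots,m$, facility $w_t$ takes over $E_t$ units of $J_{t+1}$, using an extra tour that travels to the start of that route and follows it. The load of $w_t$ grows by $E_t-E_{t-1}$, which is exactly its contribution to the piece. A facility has an index $t\ge2$ in at most one mixed piece. So each route is traveled at most twice, and the extra connections cost at most $2c(W)$.
\end{proof}

\subsection{Approximation Gap of the Plan Lower Bound}

The factor $L$ in \cref{lem:tours} cannot be replaced by a constant.

\begin{lemma}\label{lem:gap}
For every $t\in\mathbb N$ there is an instance on a line with $\OPT\ge t/2$ that has a plan of cost at most $3$.
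\end{lemma}
\begin{proof}
For each level $j=t,\dots,1$, choose an integer $s_j$ larger than the total demand of levels $j+1,\dots,t$. For $a=0,\dots,4^{j-1}-1$, place a facility of capacity $(t+1)s_j$ and a client of demand $ts_j$ at $(4a+1)4^{-j}$. Place a client of demand $s_j$ at $(4a+2)4^{-j}$. Let $f\equiv0$ and $\bar u=D$.

Every facility must be used fully. The clients at distance less than $4^{-j}$ from a level-$j$ facility cannot absorb its capacity, so it has a tour of length at least $2\cdot4^{-j}$. Each level therefore costs at least $1/2$. On the other hand, let $H$ be the path through all points and assign to each facility its two clients. Then $c(H)\le1$, and each level contributes at most $2/(t+1)$ to $\|x\|$.
\end{proof}

\section{Logarithmic Approximation Algorithm}\label{sec:log}

\begin{theorem}\label{thm:log}
There is a randomized polynomial-time algorithm that computes a feasible solution to CLR of expected cost $O(\log(1+\min\{k,|C|\}))\cdot\OPT$, where $k$ is the number of facilities opened by an optimal solution.
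\end{theorem}

The algorithm tries all values of $k$ and all relevant powers of two $B$, and returns the best solution found. We analyze the run with the correct $k$ and with $\OPT\le B\le2\OPT$. Fix an optimal solution $(F^*,\mathcal T^*)$ with $|F^*|=k$. By merging tours, we may assume that each facility has at most one tour of load at most $\bar u/2$. Hence $|\mathcal T^*|\le N:=|F|+\lceil2D/\bar u\rceil$.

\subsubsection*{Overview}
Step~1 computes a random hierarchy of clusters. Step~2 decides by dynamic programming which facilities to open and how much each cluster exports or imports. Step~3 realizes these amounts by tours.

\subsection{Step 1: Clustering}

Let $c(T,Z)$ denote the smallest distance between a point of $T$ and a point of~$Z$.

\begin{lemma}\label{lem:centers}
One can compute a set $Z\subseteq V$ with $|Z|\le\min\{3k,|C|\}$ and $\sum_{T\in\mathcal T^*}c(T,Z)=O(B)$.
\end{lemma}
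\begin{proof}
If $|C|\le3k$, take $Z:=C$. Otherwise let $Z_1\subseteq F$ be a constant-factor $k$-median solution for the clients weighted by $d$ \citep{A04}. Since $\sum_vd(v)c(v,F^*)\le\bar uB$, we have $\sum_vd(v)c(v,Z_1)=O(\bar uB)$. A tour of load above $\bar u/2$ satisfies $c(T,Z_1)\le\frac2{\bar u}\sum_vx_T(v)c(v,Z_1)$. These tours thus contribute $O(B)$.

Let $Z_2$ be a maximal set of clients with pairwise distances above $B/k$. The optimal tours form $k$ closed walks of total length at most $B$. A closed walk through $m\ge2$ points of $Z_2$ is longer than $mB/k$, so $|Z_2|\le2k$. Each of the at most $k$ remaining tours is within distance $B/k$ of $Z_2$. Take $Z:=Z_1\cup Z_2$.
\end{proof}

\subsubsection*{The hierarchy}
Let $\Delta_i:=2^iB/N$. Let $I\ge1$ be the smallest index for which $\Delta_I$ is at least every distance and every opening cost. Choose $\beta\in[1/2,1)$ and an order of $Z$ uniformly at random. Let $z_i(v)$ be the first point of $Z$ within distance $\beta\Delta_i$ of $v$, or $\bot$ if there is none.

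The root cluster is $V$, at level $I$. For a cluster $S$ at level $i\ge1$, the points $v\in S$ with $z_{i-1}(v)=\bot$ are its \emph{own points}. Its other points are grouped by the value of $z_{i-1}$ into \emph{children} at level $i-1$. All points of a level-$0$ cluster are its own points. Equal sets at different levels count as different clusters. For $S$ at level $i$ we write $\Delta(S):=\Delta_i$; the diameter of $S$ is at most $2\Delta(S)$. Let $C_S$ be the set of its own clients, and let $W_S$ be the closed walk obtained by doubling a minimum spanning tree on $C_S$.

\subsubsection*{Notation}
Let $\delta(v,v'):=0$ if $v$ and $v'$ are own points of the same cluster. Otherwise let $\delta(v,v'):=\Delta(S)$ for the lowest cluster $S$ containing both. For a tour $T$, let $\delta(T)$ be the sum of $\delta$ over its edges, and let $\tp(T)$ be the lowest cluster containing $T$. Define
\[
\Lambda:=f(F^*)+\sum_{T\in\mathcal T^*}\bigl(c(T)+\delta(T)+\Delta(\tp(T))\bigr).
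\]

\begin{lemma}\label{lem:hier}
We have $\mathbb E[\Lambda]=O(\log(1+|Z|))\cdot B$ and $\sum_Sc(W_S)=O(\Lambda)$.
\end{lemma}
\begin{proof}
For two points $v,v'$, the value $\delta(v,v')$ is at most the sum of $2\Delta_i$ over all $i$ with $z_i(v)\ne z_i(v')$. Sort $Z$ by distance to $\{v,v'\}$, and let $a_t\le b_t$ be the distances from the $t$-th center to the two points. If $z_i(v)\ne z_i(v')$, then for some $t$ we have $\beta\Delta_i\in[a_t,b_t)$ and the $t$-th center precedes the first $t-1$ centers in the random order. The second event has probability $1/t$ and is independent of $\beta$. Moreover,
\[
\sum_i\Delta_i\Pr\bigl[\beta\Delta_i\in[a_t,b_t)\bigr]\le2(b_t-a_t)\le2c(v,v').
\]
Hence $\mathbb E[\delta(v,v')]=O(\log(1+|Z|))\,c(v,v')$.

Let $S=\tp(T)$. If $T$ meets a child of $S$, then one of its edges leaves that child, so $\Delta(S)\le\delta(T)$. Otherwise $T$ consists of own points of $S$, and either $S$ has level $0$ or $c(T,Z)\ge\Delta(S)/4$. Thus $\Delta(\tp(T))\le\delta(T)+4c(T,Z)+B/N$. The first statement follows with \cref{lem:centers}.

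For the second, delete all edges with $\delta>0$ from the optimal tours. Each remaining part consists of own points of one cluster $S$, and it can be joined to another part of $S$ at cost at most $2\Delta(S)$. If the part is followed by a deleted edge $e$, then $\Delta(S)\le\delta(e)$. Otherwise it is a whole tour $T$ and $S=\tp(T)$. So there are connected graphs spanning the sets $C_S$ with total cost $O(\Lambda)$.
\end{proof}

\subsection{Step 2: Net exports}

Let $n(w):=\lceil u(w)/\bar u\rceil$. Let $\home(w)$ be the lowest cluster $S\ni w$ with $f(w)\le n(w)\Delta(S)$. We call $w$ \emph{lifted} if it is not an own point of its home. In that case
\begin{equation}\label{eq:lift}
n(w)\,\Delta(\home(w))<2f(w).
\end{equation}
Let $F_S$ be the set of facilities with home $S$. Let $F[S]$ be the set of facilities whose home is $S$ or a descendant of $S$.

An \emph{outline} assigns an integer $m_w\in[0,n(w)]$ to each facility, and an integer $m_S\in[0,3N]$ and a number $e_S$ to each cluster. We think of $m_w$ and $m_S$ as numbers of vehicles and of $e_S$ as a net export. A facility is \emph{open} if $m_w>0$. Let $p_S$ be the largest capacity of an open facility in $F[S]$, or $0$ if there is none. Define
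\begin{align*}
e_w&:=\min\{u(w),m_w\bar u\},\\
U_S(m)&:=\max\Bigl\{\min\{p_S,m\bar u\},\ \max\{u(G):G\subseteq F[S],\ n(G)\le m\}\Bigr\}.
\end{align*}
The facilities in $G$ need not be open. We require $m_S=0$ for the root and, for every cluster $S$,
\begin{gather}
e_S\le\sum_{S'\text{ child of }S}e_{S'}+\sum_{w\in F_S}e_w-d(C_S),\label{eq:balance}\\
e_S\le U_S(m_S),\qquad\text{and}\qquad e_S=0\ \text{ if } m_S=0.\label{eq:export}
\end{gather}
The cost of the outline is
\[
\sum_{w\text{ open}}\bigl(f(w)+m_w\Delta(\home(w))\bigr)+\sum_Sm_S\Delta(S).
\]

\begin{lemma}\label{lem:outline}
An outline of cost $O(\Lambda)$ exists and can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $s(w)$ be the load of $w$ in the optimal solution. Set $m_w:=\lceil s(w)/\bar u\rceil$ and $e_S:=s(F[S])-d(C\cap S)$. Then \eqref{eq:balance} holds, and $e_S=0$ at the root. A facility that is not lifted has at least $m_w$ tours $T$, each with $\Delta(\tp(T))\ge\Delta(\home(w))$. Together with \eqref{eq:lift}, this bounds the first sum in the cost by $O(\Lambda)$. If $e_S=0$, set $m_S:=0$.

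If $e_S<0$, set $m_S:=1$. Some client in $S$ is then served by a facility $w\notin F[S]$. If $w\notin S$, charge $\Delta(S)$ to a tour edge $e$ with exactly one end in $S$. Otherwise $w$ is lifted above $S$, and we charge $w$. Since $\Delta$ doubles from level to level, $e$ is charged at most $2\delta(e)$ in total. Likewise $w$ is charged at most $\Delta(\home(w))<2f(w)$.

If $e_S>0$, consider the optimal tours that start in $F[S]$ and leave $S$. Let $t_S$ be their number and let $G$ be the set of their facilities. These tours deliver at least $e_S$ units, so $e_S\le\min\{t_S\bar u,u(G)\}$. Set $m_S:=3t_S$. If some $w\in G$ has $u(w)\ge t_S\bar u$, then \eqref{eq:export} holds by the first term of $U_S$. Otherwise let $G'\subseteq G$ be minimal with $u(G')\ge e_S$. Then $u(G')\le2t_S\bar u$, so $n(G')\le|G'|+u(G')/\bar u\le3t_S$, and \eqref{eq:export} holds by the second term. A tour $T$ is counted only by a chain of clusters strictly below $\tp(T)$. Therefore $\sum_St_S\Delta(S)\le\Lambda$.

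To compute an outline, guess a value $K$ between the minimum outline cost and twice that cost. Let $N'$ be the number of facilities and clusters. Round the cost term of each of them up to a multiple of $K/N'$. This adds at most $K$, and only $2N'+1$ values of the total cost are relevant.

Process the clusters bottom-up. For each $S$, each rounded cost of the subtree of $S$, and each value of $p_S$, store the largest attainable $e_S$. This suffices because outside this subtree $e_S$ occurs only on the right-hand side of \eqref{eq:balance}. To fill the table of $S$, add its children and the facilities of $F_S$ one at a time, and then try every $m_S$. Evaluating $U_S$ is a knapsack problem with polynomially bounded weights.
\end{proof}

\subsection{Step 3: Constructing tours}

An outline does not say whose goods a cluster exports. We arrange that they belong to the few facilities that attain $U_S(m_S)$, by letting other facilities take over their clients.

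\subsubsection*{Trips}
A \emph{trip} is a vehicle with a facility and a cluster containing that facility, called its \emph{range}. Each open facility $w$ gets $m_w$ trips with range $\home(w)$.

For each $S$ with $m_S>0$, let $G_S\subseteq F[S]$ be the set that attains $U_S(m_S)$. If the first term attains the maximum, $G_S$ is a single open facility and gets $m_S$ trips. Otherwise we open every $w\in G_S$ and give it $n(w)$ trips. (If $U_S(m_S)=0$, then $G_S$ is empty.) The additional opening cost is at most $n(G_S)\Delta(S)\le m_S\Delta(S)$. These at most $m_S$ trips are the \emph{export trips} of $S$, and their range is the parent of $S$. We \emph{mark} $S$, and for each $w\in G_S$ we mark all clusters on the path from $\home(w)$ to $S$.

The outline costs $O(\Lambda)$, so the total opening cost is $O(\Lambda)$ and
\begin{equation}\label{eq:trips}
\sum_{\text{trips}}\Delta(\text{range})+\sum_{S\text{ marked}}\Delta(S)=O(\Lambda).
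\end{equation}
We say that $S$ \emph{reaches} a client $v\in S$ if all clusters strictly below $S$ that contain $v$ are marked.

\begin{lemma}\label{lem:assign}
The demand can be assigned to the trips, respecting vehicle and facility capacities, so that each trip serves only clients that its range reaches.
\end{lemma}
\begin{proof}
View facility $w$ as owning $u(w)$ units of goods. We process the clusters bottom-up and maintain the following after processing $S$, using only units of $F[S]$. At most $\max\{0,-e_S\}$ units of demand in $S$ are unserved, and $S$ reaches the clients concerned. If $e_S>0$, then $e_S$ unassigned units are loaded on the export trips of $S$.

To process $S$, load $e_w$ units on the $m_w$ trips of each $w\in F_S$. Use these units and those on the export trips of the children to serve as much of the remaining demand in $S$ as possible. All these trips have range $S$. A child with unserved demand is marked by \eqref{eq:export}, so $S$ reaches this demand. By \eqref{eq:balance}, at most $\max\{0,-e_S\}$ units of demand remain. If $e_S\le0$, return any leftover units to their facilities.

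If $e_S>0$, at least $e_S$ units are left over. Keep a set $Y$ of exactly $e_S$ of them and return the others. By \eqref{eq:export}, there is a set $Y'$ of $e_S$ units owned by $G_S$ that fits on the export trips of $S$. Some units of $Y'\setminus Y$ may already be assigned to clients. Replace each of them by a distinct unit of $Y\setminus Y'$, which is possible because $|Y|=|Y'|$.

A replacing unit is on a trip with range $S$, so we must check that $S$ reaches its client $v$. The replaced unit belongs to some $w\in G_S$. It was on a trip whose range reaches $v$ and lies on the path from $\home(w)$ to $S$. This path is marked, so $S$ reaches $v$. Finally, load $Y'$ on the export trips and return all other unassigned units. At the root $e_S=0$, so all demand is served. Units can be handled in bulk, which takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:route}
The trips can be turned into tours that serve all demand, have the same loads, and have total length $O(\Lambda)$.
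\end{lemma}
\begin{proof}
Let $r_S$ be the demand in $S$ that \cref{lem:assign} assigns to trips with range strictly above $S$. If $r_S>0$, then $S$ is marked. Moreover, $r_S$ plus the load of the trips with range $S$ equals $d(C_S)+\sum_{S'}r_{S'}$, where $S'$ runs over the children of $S$.

We redistribute the loads top-down in \emph{parcels}, each belonging to one trip. Cluster $S$ receives parcels of total mass $r_S$ from its parent, and one parcel for each trip with range $S$. Let $\pi_S$ be the number of all these parcels. Lay them out consecutively on a line. Against them, lay out the demands of $C_S$ in the order of $W_S$, followed by the amounts $r_{S'}$. Each parcel serves the own clients that it overlaps, which lie on a segment of $W_S$. Its overlap with a child becomes a parcel of that child.

The children together receive at most $\pi_S$ parcels plus one for each marked child. Let $\pi_i$ be the sum of $\pi_S$ over level $i$. Let $a_i$ be the number of marked clusters at level $i$ plus the number of trips with range at level $i$. Then $\pi_i\le\pi_{i+1}+a_i$. Hence $\sum_i\Delta_i\pi_i\le2\sum_i\Delta_ia_i=O(\Lambda)$ by \eqref{eq:trips}.

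Fix a point in each cluster. For each parcel of $S$, connect the point of $S$ to the parcel's segment, and also to its facility or to the point of the parent it came from. This costs at most $6\Delta(S)$. Each trip now has a connected graph containing its facility and its clients. The total cost of these graphs is at most $6\sum_i\Delta_i\pi_i+\sum_Sc(W_S)=O(\Lambda)$. Doubling and shortcutting gives the tours.
\end{proof}

\subsubsection*{Analysis}
By \cref{lem:assign,lem:route}, the solution is feasible and costs $O(\Lambda)$. \Cref{lem:centers,lem:hier} bound the expectation of $\Lambda$. The numbers of levels, clusters, and trips are polynomial. This proves \cref{thm:log}.

\section{Approximation in Terms of the Capacity Ratio}\label{sec:ratio}

\begin{theorem}\label{thm:ratio}
There is a randomized polynomial-time algorithm that computes a feasible solution to CLR of expected cost $(\log_2 4\Gamma)^{O(1)}\cdot\OPT$.
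\end{theorem}

For $\Gamma>|V|$ this follows from \cref{thm:log}. We therefore assume $\Gamma\le|V|$, so that $D/q_1$ is polynomially bounded. We write $a\lesssim b$ if $a\le(2L)^\gamma b$ for an absolute constant $\gamma$. The constants are determined by the proofs, so the algorithm may use them. By \cref{lem:tours}, it suffices to find a plan of cost $\lesssim\OPT$.

\subsubsection*{Overview}
Step~1 reduces the task to a local problem in which the unserved clients are already connected by a tree. There, a nearby small facility can take over a served client, which releases goods of a larger facility that are cheaper to move. Step~2 combines supplies and such exchanges into packets with linear prices. Step~3 uses the packets to improve a cable solution in rounds.

\subsection{Step 1: Reduction to a local problem}

\subsubsection*{The refill problem}
We are given a metric, a tree $T_0$, integer demands of total at most $D$ on the points of $T_0$, and a set of \emph{resources}. Resource $r$ has a location, an integer capacity $u(r)\le D$, and a class $j(r)$; let $q(r):=q_{j(r)}$. It is either a \emph{source} with opening cost $f(r)$ or a \emph{slot} with $f(r)=0$. Sources of class $j<L$ have capacity at most $8q_j$.

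A \emph{chain} $(r_1,\dots,r_{m+1})$ consists of a source $r_1$, slots $r_2,\dots,r_m$, and a demand point $r_{m+1}$. Its cost per unit is $\sum_{t=1}^mc(r_t,r_{t+1})/q(r_t)$. For a set $A$ of resources, let $\val(A)$ be the minimum cost of meeting all demands by a flow on chains within $A$ that uses each $r$ at most $u(r)$ times. A solution is a set $A$ and an edge set $H$ such that $T_0\cup H$ is connected and contains the locations of $A$. Its cost is $f(A)+c(H)+\val(A)$, and $\opt$ denotes the minimum.

The \emph{core points} of $A$ are the points of $T_0$ and the locations of $A$. We compute $\val(A)$ as a minimum-cost flow in the following network $\mathcal N(A)$.
\begin{itemize}
\item Each core point $a$ has a node $a$ carrying its demand, and nodes $(a,j)$ for $j\le L$.
\item Arcs $(a,j)\to(a',j)$ cost $c(a,a')/q_j$, and arcs $(a,j)\to a$ are free.
\item A resource $r\in A$ at $a$ is a free arc of capacity $u(r)$ into $(a,j(r))$. It starts at a common supply node if $r$ is a source, and at $a$ if $r$ is a slot.
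\end{itemize}
In particular, there is an integral optimal flow. We may assume that the classes increase strictly along its chains: if $j(r_{t+1})\le j(r_t)$, skipping the slot $r_{t+1}$ does not increase the cost.

Steps~2 and~3 prove the following.

\begin{lemma}\label{lem:refill}
For some $\alpha\lesssim1$, a solution of cost at most $\alpha(\opt+c(T_0))$ to any feasible refill instance can be computed in polynomial time.
\end{lemma}

We first deduce the theorem. The argument adapts the global-to-local reduction of \citet{ZX26a} so that served clients can be reassigned. We use the following result of theirs, where $\partial U$ is the set of edges with exactly one end in $U$.

\begin{lemma}[{\citealp[Lemma~3]{ZX26a}}]\label{lem:regions}
Given a rational edge vector $z\ge0$ and $\varepsilon>0$, one can compute in polynomial time a partition of $V$ into sets $S_i$, a rooted tree whose nodes are these sets, and a spanning tree $T_i$ of each $S_i$, with the following properties. The union $V_i$ of $S_i$ and its descendants satisfies $z(\partial V_i)<\varepsilon$, and $\sum_ic(T_i)\le\frac2\varepsilon\sum_ec(e)z(e)$.
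\end{lemma}

\begin{proof}[Proof of \cref{thm:ratio}]
Guess $B$ with $5\OPT\le B\le10\OPT$, and let $(F^*,x^*,H^*)$ be the plan from \cref{lem:plan}. Given an edge vector $z$ with entries in $[0,1]$ and $\sum_ec(e)z(e)\le B$, apply \cref{lem:regions} with $\varepsilon:=1/(2+2\alpha)$. If $d(C\cap V_i)>u(F\cap V_i)$ for some $i$, then $z$ violates the inequality $z(\partial V_i)\ge1$, which holds for the incidence vector of $H^*$.

Otherwise we process the sets from the leaves to the root and maintain an integral partial assignment $x$. When $S_i$ is reached, the facilities in $V_i$ serve exactly the clients in $V_i\setminus S_i$. Form a refill instance on $V_i$ with tree $T_i$ and the demands of $S_i$. Each facility in $V_i$ is a source with its class and its unused capacity; its opening cost is $0$ if it is already open. Each pair $(v,w)$ in $V_i$ with $x(v,w)>0$ is a slot at $v$ with capacity $x(v,w)$ and the class of $w$.

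Let $a_i$ be the cost of the solution given by \cref{lem:refill}. For each unit of flow on a chain, move one unit of goods from each resource to the next location of the chain. This serves $S_i$ and keeps all earlier clients served. By the triangle inequality, $\|x\|$ grows by at most the cost of the flow. With the trees $T_i$ and the edges of the local solutions, we end with a plan of cost at most $\sum_i(a_i+c(T_i))$.

We claim that the incidence vector of $H^*$ satisfies
\begin{equation}\label{eq:cut}
\sum_ia_i\le\alpha B+\alpha\sum_ic(T_i)+(1+\alpha)\sum_ia_i\,z(\partial V_i).
\end{equation}
For a unit $t$ of goods owned by $w$, let $q(t):=q(w)$. Let $\sigma(t)$ be its current position, which is a client, or $w$ if $t$ is unused. For the analysis we maintain target positions $\sigma^*$ that meet all demands exactly, an edge set $H'$ that connects $\sigma(t)$ to $\sigma^*(t)$ for every $t$, and a set $F''$ containing the owner of every unit that is used by $\sigma^*$ but not by $\sigma$. Initially they are given by the plan. The potential
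\[
\Psi:=f(F'')+c(H')+\sum_tc(\sigma(t),\sigma^*(t))/q(t)
\]
starts at a value of at most $B$.

If $H^*$ has an edge in $\partial V_i$, we add $T_i$ and the edges of the local solution to $H'$. The potential grows by at most $a_i+c(T_i)$.

Suppose instead that $H^*$ has no edge in $\partial V_i$. Neither has $H'$, since each earlier set $V_{i'}$ lies inside $V_i$ or is disjoint from it. So under both $\sigma$ and $\sigma^*$, the units located in $V_i$ are exactly those owned by facilities in $V_i$. Let $\Psi_i$ be the part of $\Psi$ inside $V_i$. In passing from $\sigma$ to $\sigma^*$, equally many units arrive at and leave each served client, and we pair them up. Tracing these pairs backward from the clients of $S_i$ gives chains that start at unused units. They lie in components of $H'$ that meet $T_i$. Hence the refill instance has optimum at most $\Psi_i$, and $a_i\le\alpha(\Psi_i+c(T_i))$. After this step all clients in $V_i$ are served. We set $\sigma^*:=\sigma$ on the units in $V_i$ and delete everything inside $V_i$ from $H'$ and $F''$. The potential drops by $\Psi_i$.

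Since $\Psi\ge0$, the sum of the drops is at most $B$ plus the sum of the increases. This gives \eqref{eq:cut}.

If the given vector $z$ also satisfies \eqref{eq:cut}, then the last term is at most $\frac12\sum_ia_i$, and our plan costs $O(\alpha^2)B\lesssim\OPT$. So for each $z$ we either find the desired plan or find an inequality that is violated by $z$ and valid for $H^*$. All these inequalities have polynomial encoding length, and the polytope that they define is nonempty. The ellipsoid method \citep{GLS88} therefore finds the desired plan after polynomially many calls.
\end{proof}

\subsection{Step 2: Forming packets}

Fix a refill instance. The case $\opt+c(T_0)=0$ is a maximum flow problem. Otherwise we guess $B$ with $\opt+c(T_0)\le B\le2(\opt+c(T_0))$ and delete all resources farther than $B$ from $T_0$. Any two remaining resources or points of $T_0$ are then within distance $3B$.

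The \emph{cost} of a tree on resources is its length plus their opening costs. Given a quota, we can find a tree whose resources have at least this total capacity and whose cost is at most three times the minimum. To do so, attach each resource to its location by a pendant edge of length $f(r)$, and run the Quota Tree algorithm of \citet{FSS25} from every location.

Let $R_1,\dots,R_h$ with $h\le L$ be sets of resources, called \emph{pools}. Let $\mu_\ell:=8^{\ell-1}\mu_1$ for an integer $\mu_1\ge q_1$. We assume that sources occur only in $R_1$ and have capacity at most $8\mu_1$. For a sequence $\mathbf r\in R_1\times\dots\times R_h$ and a point $a$, let
\[
\len(\mathbf r,a):=\sum_{\ell<h}\frac{c(r_\ell,r_{\ell+1})}{\mu_\ell}+\frac{c(r_h,a)}{\mu_h}.
\]
A \emph{packet} $P$ has a size $\mu$, a price $\lambda_P$, a location $p_P$ at a resource, and a probability distribution on sequences. Flow sent through $P$ is divided among the sequences according to this distribution. The \emph{toll} of $P$ at a point $a$ is
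\[
\nu(a,P):=\lambda_P+c(a,p_P)/\mu.
\]

A list of unit \emph{requests} $(\mathbf r,a)$ is \emph{admissible} if
\begin{itemize}
\item its length is a multiple of $\mu_h$ and at most $D$,
\item for each $\ell$, each resource $r$ occurs as $r_\ell$ at most $u(r)$ times,
\item its resources have total opening cost at most $B$ and lie on a closed walk of length at most $2B$, and
\item $\sum\len(\mathbf r,a)\le25B$.
\end{itemize}
The next lemma constructs one family of packets that can replace every admissible list.

\begin{lemma}\label{lem:packets}
One can compute in polynomial time a family of packets of size $\mu=\mu_h$ with the following properties.
\begin{enumerate}
\item[(a)] Each packet $P$ has $\lambda_P\mu\lesssim B$. Its resources can be opened and connected to $p_P$ at cost $\lesssim\lambda_P\mu$. Each of its sequences has $\len(\mathbf r,p_P)\lesssim\lambda_P$.
\item[(b)] Sending $\mu$ units through every packet uses each resource $r$ to an extent $\lesssim u(r)$.
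\item[(c)] The requests of any admissible list can be assigned fractionally to the packets, at most $\mu$ to each, with total toll $\lesssim B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_\ell:=\mu_\ell/(8h)$. The \emph{prices} are the numbers $2^tB/D$, for $t=0,1,\dots$, that are at most $500hB/\mu_h$. For each level $\ell=1,\dots,h$ in turn, we run one phase for each price $\lambda$, in increasing order.

A phase first forms \emph{bundles}. As long as the tree algorithm finds a tree of cost at most $3\lambda\mu_\ell$ with $m_\ell$ units of capacity in $R_\ell$ that are not yet in a level-$\ell$ bundle, these $m_\ell$ units become a bundle of price $\lambda$. It is located at one of its resources. Afterward, every tree of cost at most $\lambda\mu_\ell$ has less than $m_\ell$ unbundled units. The level-$1$ packets are the level-$1$ bundles.

For $\ell>1$, the phase then forms level-$\ell$ packets for as long as possible. Such a packet consists of one level-$\ell$ bundle and eight level-$(\ell-1)$ packets, all of price at most $\lambda$. The eight packets must lie within distance $5\lambda\mu_\ell$ of the bundle. Each lower packet may be used once, and each bundle may be used $h$ times. The new packet has price $\lambda$ and the location of its bundle.

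We output the level-$h$ packets. To draw a sequence from a packet, draw a sequence from a uniformly chosen one of its eight lower packets, if it has any, and append the resource of a uniformly chosen unit of its bundle.

\emph{Properties (a) and (b).} A level-$h$ packet of price $\lambda$ contains $\mu_h/\mu_\ell$ packets of level $\ell$. For each of these, the bundle and the connections to the lower packets cost $O(\lambda\mu_\ell)$. So the total cost is $O(h\lambda\mu_h)$, and each term of $\len(\mathbf r,p_P)$ is $O(\lambda)$. Sending $m_h$ units through each level-$h$ packet sends at most $m_\ell$ through each level-$\ell$ packet. This uses each unit of capacity at most $h$ times per level. Sending $\mu_h$ units therefore uses at most $8h^3u(r)$ of resource $r$.

\emph{Arranging the requests in trees.} Fix an admissible list. For each $\ell$, order the requests by the position of $r_\ell$ on the closed walk, keeping equal resources together. Cut them into \emph{chunks} of $\mu_\ell$ requests. A level-$\ell$ chunk $N$ has a segment and a reference point $p_N$. It occupies $\mu_\ell$ units of capacity in $R_\ell$, and chunks of the same level occupy disjoint units.

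Assign each level-$\ell$ chunk $N$ to each level-$(\ell+1)$ chunk $N'$ to the extent $|N\cap N'|/\mu_\ell$. Every $N$ is assigned once and every $N'$ receives a total of $8$. With distances $c(p_N,p_{N'})$, this assignment costs at most $2B+16B+\sum c(r_\ell,r_{\ell+1})/\mu_\ell$, where the first two terms account for the segments. Some integral assignment costs no more. These assignments arrange the chunks in complete $8$-ary trees whose roots have level $h$.

Let $\omega(N)$ be the length of the segment of $N$, plus the opening cost of its resources, plus the distance from $p_N$ to the reference point of its parent. A source occurs in at most nine chunks, so $\sum_N\omega(N)\le20hB+25B+9B\le54hB$. For each of the trees $O$, let $\omega(O)$ be the sum of $\omega$ over its chunks. Let $\lambda(O)$ be the smallest number $2^tB/D$ with $t\ge0$ that is at least $4\omega(O)/\mu_h$. There are at most $D/\mu_h$ trees, so
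\begin{equation}\label{eq:prices}
\sum_O\lambda(O)\mu_h\le8\cdot54hB+B\le500hB.
\end{equation}
In particular, every $\lambda(O)$ is a price. In $O$, discard each level-$\ell$ chunk with $\omega(N)>\lambda(O)\mu_\ell$, together with its descendants. The discarded leaves have total size at most $\omega(O)/\lambda(O)\le\mu_h/4$, and the root is kept.

\emph{Assigning chunks to packets.} Let $N$ be a kept level-$\ell$ chunk of $O$, let $\lambda:=\lambda(O)$, and let $s(N)$ be the total size of the kept leaves in its subtree. By induction on $\ell$, we let $N$ place weight on level-$\ell$ packets so that
\begin{enumerate}
\item[(i)] these packets have price at most $\lambda$ and lie within $6\lambda\mu_\ell$ of $p_N$,
\item[(ii)] $N$ places total weight at least $s(N)-2\ell m_\ell$, and
\item[(iii)] each packet receives at most $(1+\frac{\ell-1}h)m_\ell\le2m_\ell$ from all chunks together.
\end{enumerate}

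The resources of $N$ lie on a tree of cost at most $\lambda\mu_\ell$. So all but $m_\ell$ of its units are in level-$\ell$ bundles of price at most $\lambda$. Call these the bundles of $N$. They lie within $4\lambda\mu_\ell$ of $p_N$. For $\ell=1$, chunk $N$ places on each of its bundles the number of units that they share. This gives (i)--(iii).

For $\ell>1$, consider the lower packets that carry weight from children of $N$. They have price at most $\lambda$ and lie within $7\lambda\mu_{\ell-1}\le\lambda\mu_\ell$ of $p_N$. Hence they lie within $5\lambda\mu_\ell$ of every bundle of $N$. There are two cases at the end of phase $\lambda$.

Suppose fewer than eight of these packets are unused. Then $N$ passes the weight of its children from each used packet to the level-$\ell$ packet containing it. That packet has price at most $\lambda$ and lies within $6\lambda\mu_\ell$ of $p_N$. The children placed at least $s(N)-2(\ell-1)m_\ell$, and by (iii) at most $7\cdot2m_{\ell-1}\le2m_\ell$ of this is lost. So (i) and (ii) hold.

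Otherwise every bundle of $N$ has been used $h$ times, or else the phase would have continued. Then $N$ divides the number of units it shares with each bundle equally among the $h$ packets using that bundle. The total weight is at least $\mu_\ell-m_\ell$, so (i) and (ii) hold again.

A packet receives at most $8(1+\frac{\ell-2}h)m_{\ell-1}$ through the first case and at most $m_\ell/h$ through the second. This proves (iii).

Each root places weight at least $\frac34\mu_h-2hm_h=\mu_h/2$. Assign its $\mu_h$ requests in proportion to these weights. A packet receives at most $4m_h\le\mu_h$ requests. A request $(\mathbf r,a)$ of the root of $O$ goes to packets within $7\lambda(O)\mu_h$ of $r_h$, so its toll is at most $8\lambda(O)+c(r_h,a)/\mu_h$. By \eqref{eq:prices} and admissibility, the total toll is $O(hB)$.
\end{proof}

\subsection{Step 3: Improving the solution}

\begin{lemma}\label{lem:round}
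There is an $\eta>0$ with $1/\eta\lesssim1$ such that any solution $(A,H)$ can be extended in polynomial time, at additional opening and edge cost $\lesssim B$, to a solution $(A',H')$ with
\[
\val(A')-(1-\eta)\val(A)\lesssim B+c(H).
\]
\end{lemma}

\begin{proof}
We may assume $\val(A)>0$. Call a resource \emph{new} if it is not in $A$. Call a source \emph{large} if $u(r)>8q(r)$ and \emph{small} otherwise. Large sources have class $L$. We build $O(L^2)$ families of packets from the new resources.
\begin{itemize}
\item \emph{Upgrade type} $(i,j)$, for $i<j$. Apply \cref{lem:packets} with $\mu_1=q_i$ and one pool, the new slots of class $j$.
\item \emph{Supply type} $(i,j)$, for $i\le j$. Apply \cref{lem:packets} with $\mu_1=q_i$ and $j-i+1$ pools. The first pool holds the new small sources of class $i$. The others hold the new slots of class at least $\ell$, for $\ell=i+1,\dots,j$.
\item \emph{Reserves.} For each of these types that has only one pool, find the largest power of two $\mu\in[1,q_i]$, if any, for which the tree algorithm with quota $\mu$ returns a tree of cost at most $3B$ on this pool. Then $\mu$ units of this tree form a family with one packet of that type, of size $\mu$ and price $B/\mu$.
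\item \emph{Large sources.} Each new large source $r$ gives $\lfloor u(r)/q_L\rfloor$ supply packets of size $q_L$ and price $0$, located at $r$. We account for $f(r)$ separately.
\end{itemize}
Apart from these opening costs, all families have properties (a) and (b). So there is a $\theta\in(0,1]$ with $1/\theta\lesssim1$ such that sending $2\theta\mu$ units through every packet, where $\mu$ is its size, violates no capacity.

A supply packet $P$ can deliver a unit to a core point $a$. An upgrade packet of type $(i,j)$ can take a class-$i$ unit from $a$ to one of its slots and bring a class-$j$ unit back to $a$. By (a), either service costs $\lesssim\nu(a,P)$ per unit.

\emph{The extended network.} Add each packet $P$ to $\mathcal N(A)$ as a node with throughput at most $\theta\mu$. A supply packet is fed by the supply node and has an arc to every node $a$, with toll $\nu(a,P)$. An upgrade packet of type $(i,j)$ has an arc from every $(a,i)$, with toll $\nu(a,P)$, and an arc to every $(a',j)$, with cost $c(p_P,a')/q_j$. We keep tolls and costs separate. The packets of a large source are fed through one common arc from the supply node, which is available only if that source is opened.

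\begin{claim}\label{claim:flow}
Suppose the throughput of every packet is raised to $2\mu$. Then, for some set of large sources of opening cost at most $B$, there is a flow meeting all demands with toll at most $M$ and cost at most $B+M$. Here $M\lesssim B$ is a fixed bound depending only on $L$ and $B$.
\end{claim}

We prove the claim afterward. Let $\kappa:=\val(A)/(2M)$. For a set $G$ of opened large sources, let $\Phi(G)$ be the minimum of cost plus $\kappa$ times toll over all flows meeting the demands. Clearly $\Phi(G)\le\val(A)$. Combine an optimal flow in $\mathcal N(A)$, with weight $1-\theta/2$, and the flow of the claim, with weight $\theta/2$. The result respects the throughputs $\theta\mu$. So some $G^*$ with $f(G^*)\le B$ satisfies
\[
\Phi(G^*)\le(1-\theta/4)\val(A)+B+M.
\]

The function $\Phi(\emptyset)-\Phi(G)$ is monotone and submodular \citep{GP81}. To see this, let $G\subseteq G'$ and $r\notin G'$. Decompose the difference between optimal flows for $G'\cup\{r\}$ and for $G$ into conformal simple cycles. A cycle that uses the arc of $r$ increases the flow on no other arc leaving the supply node. Moving these cycles from the first flow to the second gives flows for $G'$ and for $G\cup\{r\}$ with the same total objective value.

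Monotone submodular maximization under a knapsack constraint has a $(1-1/e)$-approximation \citep{S04}. So we can find $G$ with $f(G)\le B$ and
\begin{equation}\label{eq:gain}
\Phi(G)\le(1-\theta/8)\val(A)+B+M.
\end{equation}
Let $g$ be a flow attaining $\Phi(G)$. Its toll is at most $\val(A)/\kappa=2M$.

\emph{Rounding.} Let $W$ be the closed walk obtained by doubling $T_0\cup H$. Consider one family, of size $\mu$. Place each unit of $g$ on a toll arc of this family at the core point $a$ of that arc. Cut these units along $W$ into pieces of mass $\theta\mu$. Define the toll between a piece and a packet $P$ as the minimum of $\nu(a,P)$ over the points $a$ of the piece. The flow $g$ gives a fractional matching of the full pieces into the packets, with toll at most $2M/(\theta\mu)$. Take an integral matching in its support with no larger toll. Assign the last, smaller piece to any packet that it uses. By (a) and the distance bound $3B$, this toll is $\lesssim B/\mu$.

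For every piece, add the resources of its packet to $A$ and connect them to the nearest point of the piece. By (a), this costs $\lesssim\mu$ times the toll between the piece and the packet. Summed over all families and including $f(G)$, the cost is $\lesssim M/\theta+B\lesssim B$.

Now serve every unit by the packet of its piece. Each packet carries at most $2\theta\mu$ units, so all capacities are respected. The toll at a point of a piece exceeds the toll of the piece by at most the length of its segment divided by $\mu$. All services together therefore cost $\lesssim M+B+c(W)\lesssim B+c(H)$. A unit that $g$ sends along $(a,i)\to P\to(a',j)$ is now upgraded at $a$ and then moved to $a'$. This move costs at most $\nu(a,P)+c(p_P,a')/q_j$. So everything other than the services costs at most the cost of $g$ plus $2M$. By \eqref{eq:gain}, the lemma holds with $\eta:=\theta/8$.
\end{proof}

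\begin{proof}[Proof of Claim~\ref{claim:flow}]
Take an optimal solution with an integral flow on chains of increasing classes, and open its new large sources. Its resources lie on a closed walk of length at most $2B$. In each unit chain, we replace every maximal run $r_1,\dots,r_m$ of new resources by requests.

Suppose the run is preceded by a resource $r_0\in A$ at point $a$. For $t=1,\dots,m$, create a request $(r_t,a)$ of upgrade type $(j(r_{t-1}),j(r_t))$. Since the classes increase, $c(a,r_t)/q(r_{t-1})$ is at most the cost of the chain. After these upgrades at $a$, the unit moves in class $j(r_m)$ directly to the core point that follows the run. This move costs no more than the replaced part of the chain.

Suppose instead that the run starts the chain and is followed by the core point $a$. If $r_1$ is large, then $m=1$. We spread such units evenly over the packets of $r_1$, at most $2q_L$ to each, with total toll at most $B$. If $r_1$ is small, create a request $(\mathbf r,a)$ of supply type $(i,j):=(j(r_1),j(r_m))$. For $\ell=i,\dots,j$, the corresponding entry of $\mathbf r$ is the first $r_t$ of class at least $\ell$. This entry differs from the next one only if its class is exactly $\ell$. So $\len(\mathbf r,a)$ equals the cost of this part of the chain.

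The list of each type is now admissible, except that its length may not be a multiple of $\mu_h$. For each $i$ and for $j=L,\dots,i+1$, remove fewer than $q_j$ requests of supply type $(i,j)$ so that a multiple of $q_j$ remains. Give them type $(i,j-1)$ by dropping their last entry. This adds at most $q_j\cdot3B/q_{j-1}=24B$ to their values of $\len$. The added term is dropped again if a request is passed on further, so every list keeps $\sum\len\le25B$.

For each type $(i,j)$ with one pool, remove $s<q_i$ requests so that a multiple of $q_i$ remains. If $s>0$, the optimal solution contains a tree of cost at most $B$ with capacity at least $s$ in this pool. So the reserve exists and has size $\mu>s/2$. It takes the $s$ requests with total toll at most $s\cdot4B/\mu\le8B$.

All other requests are assigned by \cref{lem:packets}(c). The total toll is at most some $M\lesssim B$. An upgrade at $a$ follows $(a,i)\to P\to(a,j)$, and the cost of the second arc is at most the toll of the first. Hence the flow has cost at most $B+M$.
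\end{proof}

\subsubsection*{Analysis}

\begin{proof}[Proof of \cref{lem:refill}]
Consider the cable problem with the given demands, the sources as facilities, and cable capacity $q_L$. Its optimum is $O(B)$. Indeed, shipping each unit of an optimal refill solution directly from its source to its demand point gives a sum of amounts times distances of at most $q_LB$. Cut supplies and demands along a closed walk of length at most $2B$ and apply \cref{lem:match} with $b=q_L$. One cable on each segment and one on each matching edge carry all demand.

The algorithm of \citet{ZX26a} thus finds a cable solution of cost $O(B)$. Let $A$ be the set of sources that it uses, and let $H$ consist of the edges on its flow paths. Then $f(A)+c(H)=O(B)$. Assigning the demand directly along these paths shows $\val(A)=O(q_L/q_1)\,B=O(8^L)\,B$.

Apply \cref{lem:round} $\lceil3L/\eta\rceil\lesssim1$ times. Each round adds opening and edge cost $\lesssim B$, so $f(A)+c(H)\lesssim B$ throughout. The initial value of $\val(A)$ is multiplied by at most $e^{-3L}\le8^{-L}$, and the additive terms sum to $\lesssim B$. The final solution costs $\lesssim B\le2(\opt+c(T_0))$.
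\end{proof}

This completes the proof of \cref{thm:ratio}.

\section{Algorithm Variant without Split Deliveries}\label{sec:variant}

If every client must be served by a single tour, deciding feasibility contains Bin Packing. Some overload is then unavoidable unless $\mathrm P=\mathrm{NP}$. An overload of one client demand suffices.

\begin{corollary}
Let $d_{\max}:=\max_vd(v)\le\bar u$. The cost bounds of \cref{thm:log,thm:ratio} can be achieved with each client served by one tour, all vehicle capacities respected, and load at most $u(w)+d_{\max}$ at each facility $w$.
\end{corollary}
\begin{proof}
The computed solution is a flow from a common source through facilities and tours to the clients. By \citet{DGG99}, a single-source flow can be made unsplittable in polynomial time, within its support, while increasing the flow on each arc by at most $d_{\max}$. Each tour then has load at most $2\bar u$. Next-fit packing divides its clients among at most three vehicles, each following the original tour.
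\end{proof}

\section{Conclusions and Outlook}\label{sec:conclusions}

Location Routing with arbitrary hard capacities can be approximated within a factor logarithmic in the number of facilities opened by an optimal solution, and within a factor polylogarithmic in the capacity ratio. We have not optimized the exponent in the second bound.

The main open question is whether a single constant factor holds for all capacities. By \cref{lem:gap}, the plan lower bound cannot certify one, even on a line. In that example, vehicles of many sizes must each cover the same stretch of road, while a plan pays for it once. A constant factor would need a lower bound that recognizes when one vehicle can carry goods on behalf of vehicles of other sizes.

\end{document}
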